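\documentclass[11pt,a4paper]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\APX}{\textsf{APX}}

\title{The Approximation Threshold of Delegation with Bounded Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In constrained delegation, a receiver announces which pieces of evidence will convince her, and a privately informed sender presents such a piece whenever he has one. The receiver wants to maximize the probability of a correct decision. For instances with at most $d$ pieces of evidence per state, Hoefer, Manurangsi and Psomas gave a $(2-1/d^2)$-approximation algorithm.

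We give an algorithm with ratio $2-4d/(d+1)^2+\eps$ for every sufficiently large $d$ and every $\eps>0$. For odd $d$ this is optimal: every ratio below $2-4d/(d+1)^2$ is Unique Games-hard. For even $d$ our bounds differ by less than $4/d^3$. The formula does not extend to all odd degrees, since we show that it fails for $d=3$. If only the acceptable states have bounded degree, we determine the threshold for every $d$; it is $2-1/d$. The main algorithm rounds a semidefinite program with a Poisson process of hyperplanes. Its analysis combines Mulgund's recent simplex mean width theorem with a new sharp inequality in the opposite direction.
\end{abstract}

\section{Introduction}

A committee that awards grants sees only the documents that applicants choose to submit. Applicants cannot forge documents, but they can withhold them, and each of them wants the grant. If the committee publishes in advance which documents suffice, which should it list? This is the question behind the model of persuasion with evidence of Glazer and Rubinstein~\cite{GR06}. Hoefer, Manurangsi and Psomas~\cite{HMP21} call the optimization problem \emph{constrained delegation}.

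Ignoring all evidence and taking the decision that is more likely to be right is a $2$-approximation, and no better constant is possible unless $\textsf{P}=\NP$~\cite{HMP21}. The hard instances give the sender many signals to choose from. When he has at most $d$ signals in every state, \cite{HMP21} achieves the ratio $2-1/d^2$, and the ratio $1.1$ for $d=2$. The lower bound given there for bounded degree is \APX-hardness. This leaves open how much an efficient receiver can gain from looking at the evidence.

We show that the best ratio is $2-4/d+8/d^2+O(1/d^3)$, and we determine it exactly for all large odd $d$. The answer has a geometric explanation. A semidefinite program (SDP) represents each state by at most $d+1$ points, and our rounding accepts the state with a probability governed by the mean width of these points. A state that the SDP rarely accepts has small width, and a state that it always accepts has large width. In both statements the extreme case is a regular simplex. The threshold is reached when the two simplices have the same size, and at that point no efficient algorithm can tell the two kinds of states apart.

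\section{Preliminaries}

We use the notation of~\cite{HMP21}. A set $\Theta$ of $n$ states is split into acceptable states $\Theta_A$ and rejectable states $\Theta_R$. State $\theta$ occurs with probability $q_\theta$. There is a set $\Sigma$ of $m$ signals, and in state $\theta$ the sender can present any signal from a non-empty set $N(\theta)\subseteq\Sigma$. Every signal is available in some state.

The receiver commits to a decision scheme $\psi$. Randomizing does not help her~\cite[Proposition~1]{GR06}, so we take $\psi:\Sigma\to\{0,1\}$, where $1$ means accept. The sender always wants acceptance. Hence state $\theta$ is accepted exactly when $\psi(\sigma)=1$ for some $\sigma\in N(\theta)$.

\begin{problem}[\textsc{Constrained Delegation}]
Find $\psi$ that maximizes the receiver's utility, which is the total probability of the acceptable states that are accepted and the rejectable states that are rejected.
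\end{problem}

We write $\OPT$ for the optimal utility. An algorithm is a $\rho$-approximation if its expected utility is at least $\OPT/\rho$. The schemes $\psi_A\equiv1$ and $\psi_R\equiv0$ show that $\OPT\ge1/2$.

Throughout, $\phi$ and $\Phi$ are the standard Gaussian density and distribution function, and $\beta_k$ is the expected maximum of $k$ independent standard Gaussians. Recall that $\beta_k\le\sqrt{2\ln k}$ and $\beta_k\sim\sqrt{2\ln k}$.

\subsection{Structural Properties}

\noindent\textbf{Degree-$d$ States.} Here $|N(\theta)|\le d$ for all $\theta\in\Theta$. We treat $d$ as a constant.

\noindent\textbf{Degree-$d$ Accepts.} Here $|N(\theta)|\le d$ is required only for $\theta\in\Theta_A$.

\subsection{Results and Contribution}

Our lower bounds are reductions from Unique Games~\cite{Khot02}, and we call the resulting problems \emph{UG-hard}. A proof of the Unique Games Conjecture was recently announced~\cite{OpenAI26}. With that theorem, UG-hard can be read as \NP-hard everywhere below. Our main result is the following.

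\begin{theorem}\label{thm:main}
There is a constant $d_0$ such that the following holds for all $d\ge d_0$ and $\eps>0$. Constrained delegation with degree-$d$ states has a randomized polynomial-time $(\rho_d+\eps)$-approximation algorithm, where
\[
\rho_d=2-\frac{4d}{(d+1)^2}=1+\left(\frac{d-1}{d+1}\right)^2 .
\]
It is UG-hard to approximate within $\rho_d-\eps$ if $d$ is odd, and within $\rho_d-\frac{4}{(d+1)^2(d+2)}-\eps$ if $d$ is even.
\end{theorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c||c|c|}\hline
Scenario & \multicolumn{2}{c||}{Previous~\cite{HMP21,Sher14}} & \multicolumn{2}{c|}{This paper}\\
 & Upper & Lower & Upper & Lower (UG)\\ \hline\hline
Degree-$d$ states, odd $d\ge d_0$ & $2-\frac1{d^2}$ & \APX-hard & $2-\frac{4d}{(d+1)^2}$ & $2-\frac{4d}{(d+1)^2}$\\ \hline
Degree-$d$ states, even $d\ge d_0$ & $2-\frac1{d^2}$ & \APX-hard & $2-\frac{4d}{(d+1)^2}$ & $2-\frac4{d+2}$\\ \hline
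Degree-$d$ states, any $d\ge3$ & $2-\frac1{d^2}$ & \APX-hard & $2-\frac1d$ & $2-\frac{d}{\lfloor (d+1)^2/4\rfloor}$\\ \hline
Degree-$d$ accepts, any $d\ge2$ & $2$ & \APX-hard & $2-\frac1d$ & $2-\frac1d$\\ \hline
\end{tabular}
\caption{Approximation ratios for constrained delegation, up to an arbitrarily small $\eps$.}\label{tab}
\end{table}

Table~\ref{tab} compares our bounds with the earlier ones. Section~\ref{sec:hard} contains the lower bounds and Section~\ref{sec:alg} the algorithms. The main technical step is a sharp lower bound on an expected Gaussian maximum, which we prove in Section~\ref{sec:width}.

Some restriction on $d$ in Theorem~\ref{thm:main} is necessary: for $d=3$ the threshold is strictly larger than $\rho_3=5/4$ (Proposition~\ref{prop:three}). Our $d_0$ is very large, and we do not compute it. For degree-$d$ states, the exact threshold remains open for small $d$ and for even $d$, and we do not improve the ratio $1.1$ for $d=2$. For degree-$d$ accepts our bounds match for every $d$.

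\subsection{Related Work}

Sher~\cite{Sher14} proved that constrained delegation is \NP-hard and solved a class of instances that includes degree-$1$ accepts. The closest work to ours is~\cite{HMP21}, and we know of no later improvement of its bound $2-1/d^2$. For fixed $d$ the problem is a constraint satisfaction problem (CSP). Raghavendra~\cite{Rag08} showed that a basic SDP is optimal for every CSP under the Unique Games Conjecture, but his theorem does not identify the ratio.

In learning theory, the problem is known as maximum agreement for monotone disjunctions or, by duality, monomials. Feldman~\cite{Fel06} proved a factor $2-\eps$ hardness for monomials. Feldman, Guruswami, Raghavendra and Wu~\cite{FGRW12} used positive and negative examples with matching low-order moments. We borrow this idea, which also underlies~\cite{AM09,AH13}, and optimize the two distributions.

On the algorithmic side we use Mulgund's resolution of the Simplex Mean Width Conjecture~\cite{Mul26}. Bakshi~\cite{Bak26} recently applied the Gaussian inequalities behind it to Boolean Max $k$-CSP; see also~\cite{Mak26}. Running an SDP rounding with small probability and a trivial algorithm otherwise is familiar from that problem~\cite{MM14}. The relation between Poisson hyperplanes and mean width is classical in stochastic geometry~\cite{SW08}.

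\section{Constrained Delegation}

\subsection{Hardness}\label{sec:hard}

All our lower bounds come from one reduction. A \emph{test} is a pair of distributions $P_A$ on $\{0,1\}^{\ell_A}$ and $P_R$ on $\{0,1\}^{\ell_R}$, with rational probabilities, in which all bits have the same mean $\mu\in(0,1)$. For such a distribution $P$ on $\ell$ bits and a measurable $f:\RR^N\to[0,1]$, put
\[
\Gamma_P(f)=\E\prod_{j=1}^{\ell}f(G^j).
\]
Here $G^1,\dots,G^\ell\in\RR^N$, and the $N$ vectors $(G^1_t,\dots,G^\ell_t)$ are independent centered Gaussians whose covariance matrix is the correlation matrix of $P$. The \emph{completeness} and \emph{soundness} of the test are
\[
c=\frac{\Pr_{P_A}[x\ne0]+\Pr_{P_R}[x=0]}2,
\qquad
s=\sup_{N,f}\frac{1-\Gamma_{P_A}(f)+\Gamma_{P_R}(f)}2 .
\]

\begin{lemma}\label{lem:test}
For every test and every $\eps>0$, it is UG-hard to distinguish $\OPT\ge c-\eps$ from $\OPT\le s+\eps$ in instances whose acceptable states have degree at most $\ell_A$ and whose rejectable states have degree at most $\ell_R$.
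\end{lemma}

This is an instance of the standard method of~\cite{KKMO07,Rag08}, and we give the proof in Appendix~\ref{app:test}. It yields the lower bounds of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hard}
For all $d\ge3$ and $\eps>0$, constrained delegation with degree-$d$ states is UG-hard to approximate within $2-d/\lfloor(d+1)^2/4\rfloor-\eps$. This is $2-\frac{4d}{(d+1)^2}-\eps$ for odd $d$ and $2-\frac4{d+2}-\eps$ for even $d$.
\end{theorem}

\begin{proof}
Let $k=d+1$ and $r=d/\lfloor k^2/4\rfloor$. A set $S\subseteq\{0,1,\dots,d\}$ defines $x\in\{0,1\}^d$ by letting $x_i=1$ if and only if $S$ contains exactly one of $0$ and $i$. For $P_A$, let $S$ be a uniformly random singleton. For $P_R$, let $S$ be a uniformly random set of size $\lfloor k/2\rfloor$ with probability $r$, and empty otherwise. Then $x\neq0$ has probability $1$ under $P_A$ and probability $r$ under $P_R$. Thus $c=1-r/2$.

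Two given elements of $\{0,\dots,d\}$ are separated by $S$ with probability $2/k$ in the first case, and with probability $r\cdot2\lfloor k^2/4\rfloor/(k(k-1))=2/k$ in the second. Hence both distributions have $\E x_i=\E(x_i-x_j)^2=2/k$ for all $i\ne j$. Their correlation matrices coincide, so $\Gamma_{P_A}=\Gamma_{P_R}$ and $s=1/2$. Lemma~\ref{lem:test} gives the result, since $c/s=2-r$.
\end{proof}

Two further tests give the next results. Their proofs are in Appendices~\ref{app:accepts} and~\ref{app:three}.

\begin{theorem}\label{thm:hardaccepts}
For all $d\ge2$ and $\eps>0$, constrained delegation with degree-$d$ accepts is UG-hard to approximate within $2-1/d-\eps$.
\end{theorem}

\begin{proposition}\label{prop:three}
For some $\eps>0$, constrained delegation with degree-$3$ states is UG-hard to approximate within $5/4+\eps$.
\end{proposition}

\subsection{Approximation Algorithms}\label{sec:alg}

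\subsubsection{Ratio $2-1/d$ via LP Rounding}

The algorithm of~\cite{HMP21} has one LP constraint per rejectable state and rounds the signals independently. We use one constraint for each signal of such a state. We then round with a common threshold, as is usual for covering problems.

\begin{theorem}\label{thm:lp}
For every $d\ge1$, constrained delegation with degree-$d$ accepts has a deterministic polynomial-time $(2-1/d)$-approximation algorithm.
\end{theorem}

\begin{proof}
Maximize $\sum_\theta q_\theta c_\theta$ over $c_\theta,x_\sigma\in[0,1]$ subject to
\[
c_\theta\le\sum_{\sigma\in N(\theta)}x_\sigma\quad(\theta\in\Theta_A),
\qquad
c_\theta\le1-x_\sigma\quad(\theta\in\Theta_R,\ \sigma\in N(\theta)).
\]
The optimum is at least $\OPT$. Let $\rho=2-1/d$. With probability $1-1/\rho$ use $\psi_A$. Otherwise draw $t$ uniformly from $(0,1]$ and accept the signals with $x_\sigma\ge t$.

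A rejectable state is rejected with probability $(1-\max_{\sigma\in N(\theta)}x_\sigma)/\rho\ge c_\theta/\rho$. An acceptable state has a signal with $x_\sigma\ge c_\theta/d$, so it is accepted with probability at least $(1-1/d+c_\theta/d)/\rho\ge c_\theta/\rho$. At most $m+2$ schemes can arise, and we return the best one.
\end{proof}

\subsubsection{The Optimal Ratio via Semidefinite Programming}

We now give the algorithm of Theorem~\ref{thm:main}. Put
\[
k=d+1,\qquad r=\frac{4(k-1)}{k^2},\qquad \rho=\rho_d=2-r,\qquad W^*=\frac{\beta_k}{\sqrt k}.
\]
We assume that $d$ is large, and in particular that $r\le1/15$.

The SDP has a vector $v_\sigma\in\RR^m$ for each signal. For each state $\theta$ it has a probability distribution $P_\theta$ on the subsets $S\subseteq N(\theta)$, which describes the accepted signals of $\theta$. With $p_\theta=\Pr_{S\sim P_\theta}[S\ne\emptyset]$, the program is
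\begin{align*}
\max\quad&\sum_{\theta\in\Theta_A}q_\theta\,p_\theta+\sum_{\theta\in\Theta_R}q_\theta\,(1-p_\theta)\\
\text{s.t.}\quad&v_\sigma\cdot v_{\sigma'}=\Pr_{S\sim P_\theta}[\sigma\in S\text{ and }\sigma'\in S]\qquad\text{for all }\theta\in\Theta\text{ and }\sigma,\sigma'\in N(\theta).
\end{align*}
The case $\sigma=\sigma'$ is included, so $\|v_\sigma\|\le1$. A scheme $\psi$ gives a feasible solution of the same value, in which $v_\sigma$ is $\psi(\sigma)$ times a fixed unit vector. The SDP has polynomial size for fixed $d$. We analyze the algorithm in exact arithmetic. Finite precision costs an arbitrarily small additive amount of utility, which accounts for the $\eps$ in Theorem~\ref{thm:main}.

\paragraph{Rounding Algorithm.}
Let $g$ be a standard Gaussian vector in $\RR^m$. Call $\sigma$ \emph{long} if $\|v_\sigma\|^2>2r$.
\begin{enumerate}
\item Draw a Poisson number, with mean $2\,\E\|g\|/W^*=O(\sqrt{km})$, of independent pairs $(z,t)$. In each pair, $z$ is uniform on the unit sphere and $t$ is independent and uniform on $[0,1]$.
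\item Let $\psi$ accept $\sigma$ if $\sigma$ is long, or if $z\cdot v_\sigma>t$ for at least one pair.
\item Return the best of $\psi$, $\psi_A$ and $\psi_R$.
\end{enumerate}

\paragraph{Analysis of a Single State.}
Let $T_\theta=\{0\}\cup\{v_\sigma:\sigma\in N(\theta)\}$, and define the \emph{width} of $\theta$ by
\[
W_\theta=\E\max_{v\in T_\theta}g\cdot v .
\]
The width is invariant under translations and depends only on the pairwise distances in $T_\theta$. Let $y_\theta$ be the probability that $\psi$ rejects $\theta$. One pair $(z,t)$ accepts some signal of $\theta$ with probability $\E\max_{v\in T_\theta}z\cdot v=W_\theta/\E\|g\|$. The number of such pairs is therefore Poisson with mean $2W_\theta/W^*$, and
\begin{equation}\label{eq:y}
y_\theta=\begin{cases}0&\text{if $\theta$ has a long signal,}\\ \exp(-2W_\theta/W^*)&\text{otherwise.}\end{cases}
\end{equation}
It remains to bound $W_\theta$ from both sides in terms of $p_\theta$. The upper bound follows from the simplex mean width theorem.

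\begin{theorem}[{Mulgund~\cite[Corollary~2.7]{Mul26}}]\label{thm:mulgund}
If $(Y_1,\dots,Y_k)$ is a centered Gaussian vector with all variances at most $1$, then $\E\max_iY_i\le\sqrt{k/(k-1)}\,\beta_k$.
\end{theorem}

\begin{lemma}\label{lem:upper}
Every state satisfies $W_\theta\le W^*\sqrt{p_\theta/r}$.
\end{lemma}

\begin{proof}
By the SDP constraints, $T_\theta$ is isometric to the subset of $L^2(P_\theta)$ formed by the zero function and the functions $S\mapsto\one[\sigma\in S]$. Each of these functions has distance exactly $\sqrt{p_\theta}/2$ from $\frac12\one[S\ne\emptyset]$. Translate this center to the origin, and repeat points if there are fewer than $k$. Theorem~\ref{thm:mulgund} gives
$W_\theta\le\frac12\sqrt{p_\theta}\sqrt{k/(k-1)}\,\beta_k=W^*\sqrt{p_\theta/r}$.
\end{proof}

For the lower bound we need some notation. A \emph{cut} of a finite set $K$ is a partition of $K$ into two non-empty sides. We name each cut by one of its sides $S$. Given weights $\nu_S\ge0$ on the cuts and independent standard Gaussians $g_S$, put
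\begin{equation}\label{eq:process}
X_i=\sum_{S\ni i}\sqrt{\nu_S}\,g_S,\qquad D_{ij}=\E(X_i-X_j)^2,\qquad W(\nu)=\E\max_{i\in K}X_i .
\end{equation}
The number $D_{ij}$ is the total weight of the cuts that separate $i$ and $j$. These numbers determine $W(\nu)$, so the choice of sides does not matter. The following theorem is proved in Section~\ref{sec:width}.

\begin{theorem}\label{thm:width}
For every $\Delta>0$ there is $k_0$ such that the following holds for $k\ge k_0$. If $|K|\le k$, the total weight of $\nu$ is $k$, and $D_{ij}\le\Delta$ for all $i,j$, then $W(\nu)\ge\beta_k$.
\end{theorem}

The value $\beta_k$ is attained when $|K|=k$ and each singleton cut has weight $1$.

\begin{lemma}\label{lem:lower}
Let $d$ be sufficiently large. If $p_\theta\ge1/2$ and $\theta$ has no long signal, then $W_\theta\ge W^*\sqrt{p_\theta}$.
\end{lemma}

\begin{proof}
Let $K=N(\theta)\cup\{0\}$ and $v_0=0$. Give each non-empty $S\subseteq N(\theta)$ the weight $\nu_S=kP_\theta(S)/p_\theta$. The total weight is $k$. Since all inner products $v_i\cdot v_j$ with $i,j\in K$ are non-negative,
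\[
D_{ij}=\frac{k}{p_\theta}\|v_i-v_j\|^2\le2k\cdot4r\le32 .
\]
Theorem~\ref{thm:width} with $\Delta=32$ gives $\sqrt{k/p_\theta}\,W_\theta=W(\nu)\ge\beta_k$.
\end{proof}

\paragraph{Putting Things Together.}
We claim that every state satisfies
\begin{equation}\label{eq:sandwich}
2-\frac{p_\theta}{r}\ \le\ e^2y_\theta\ \le\ 1+\frac{1-p_\theta}{r}.
\end{equation}
Consider the left inequality. If $\theta$ has a long signal $\sigma$, then $p_\theta\ge\|v_\sigma\|^2>2r$, and the left side is negative. Otherwise, \eqref{eq:y} and Lemma~\ref{lem:upper} give, with $x=p_\theta/r$,
\[
e^2y_\theta\ge e^{2-2\sqrt x}\ge3-2\sqrt x\ge2-x .
\]
Now consider the right inequality. It is trivial if $\theta$ has a long signal. If $p_\theta<1/2$, the right side is at least $8.5>e^2$. In the remaining case, \eqref{eq:y}, Lemma~\ref{lem:lower} and convexity give
\[
e^2y_\theta\le e^{2(1-\sqrt{p_\theta})}\le e^{2(1-p_\theta)}\le1+(e^2-1)(1-p_\theta)\le1+\frac{1-p_\theta}r .
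\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are Theorem~\ref{thm:hard}. For the algorithm, consider the random scheme that equals $\psi$ with probability $e^2r/\rho$, equals $\psi_R$ with probability $(1-2r)/\rho$, and equals $\psi_A$ otherwise. The first two probabilities sum to at most $1$ because $(e^2-1)r\le1$. This scheme rejects $\theta$ with probability $(1-2r+e^2ry_\theta)/\rho$. By~\eqref{eq:sandwich},
\[
\frac{1-p_\theta}\rho\ \le\ \frac{1-2r+e^2ry_\theta}{\rho}\ \le\ \frac{2-r-p_\theta}{\rho}=1-\frac{p_\theta}\rho .
\]
So every state is rejected with probability at least $(1-p_\theta)/\rho$ and accepted with probability at least $p_\theta/\rho$. The expected utility is at least $1/\rho$ times the SDP value, and hence at least $\OPT/\rho$. Returning the best of the three schemes is no worse.
\end{proof}

\paragraph{Comparison to Prior Work.}
The SDP algorithm of~\cite{HMP21} for $d=2$ uses one Gaussian direction and a numerically tuned threshold function. With a Poisson number of hyperplanes, the rejection probability has the closed form~\eqref{eq:y} for every degree, and no computer calculation is needed. Theorem~\ref{thm:mulgund} matters only for the lower-order terms. If we replace it by the elementary bound $\E\max_iY_i\le\sqrt{2\ln k}$, the same proof works with $r=2\beta_k^2/(k\ln k)$ and gives the ratio $2-(4-o(1))/d$.

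\section{The Width of Weighted Cuts}\label{sec:width}

In this section we prove Theorem~\ref{thm:width}. We first discard points until every singleton cut has weight at least $1/2$. We then minimize the width over a polytope of weightings. The first-order conditions will force the minimizer to spread its weight evenly over the singleton cuts.

We use two standard facts. Let $Y$ be a $B$-Lipschitz function of a standard Gaussian vector, with distribution function $H$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}Y\le B^2$. The Gaussian isoperimetric inequality~\cite{Bor75} gives
\begin{equation}\label{eq:iso}
H(y+t)\ge\Phi\big(\Phi^{-1}(H(y))+t/B\big)\qquad\text{for }t\ge0 .
\end{equation}
The function $I=\phi\circ\Phi^{-1}$ is concave on $[0,1]$ with $I(1/2)>1/4$, so $I(x)\ge\frac12\min\{x,1-x\}$. If $Y$ has a continuous density, \eqref{eq:iso} therefore implies
\begin{equation}\label{eq:cheeger}
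\min\{H(y),1-H(y)\}\le2B\,H'(y).
\end{equation}

\subsection{Derivatives of the Width}

Let $J$ be a set with at least three points. We name the singleton cuts of $J$ by their singleton sides and write $a_i=\nu_{\{i\}}$. Assume that all $a_i$ are positive. Then~\eqref{eq:process} reads $X_i=Z_i+\sqrt{a_i}\,g_i$, where $Z$ comes from the non-singleton cuts. Let $\phi_i$ be the density of $\sqrt{a_i}\,g_i$. Given $Z$, the $X_i$ are independent, with densities $f_i(t)=\phi_i(t-Z_i)$ and distribution functions $F_i$. Define
\[
w_{ij}=\E\int_\RR f_i(t)f_j(t)\prod_{l\ne i,j}F_l(t)\,dt>0,\qquad w(S)=\sum_{i\in S,\,j\notin S}w_{ij},\qquad w(i)=w(\{i\}).
\]
Informally, $w_{ij}$ measures how often $i$ and $j$ tie for the maximum. Finally, put
\[
Y_S=\max_{i\in S}X_i-\max_{j\notin S}X_j,\qquad V_i=\max_{j\ne i}X_j-Z_i .
\]
Both are $\sqrt{\max_{j,l}D_{jl}}$-Lipschitz functions of the underlying Gaussians, because $X_j-X_i$ has variance $D_{ij}$ and $X_j-Z_i$ has variance $D_{ij}-a_i$. The next lemma is a form of the classical Gaussian interpolation formula~\cite{Sle62}.

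\begin{lemma}\label{lem:deriv}
On the set of weightings with all $a_i>0$, the following hold.
\begin{enumerate}
\item $Y_S$ has a continuous density, and its value at $0$ is $w(S)$.
\item $W$ is continuously differentiable with $\partial W/\partial\nu_S=w(S)/2$, and $W(\nu)=\sum_S\nu_S\,w(S)$.
\item For $Q\subseteq J\setminus\{i\}$ we have $\sum_{j\in Q}w_{ij}=\E\big[\phi_i(V_i)\,\one[\arg\max_{j\ne i}X_j\in Q]\big]$. In particular, $w(i)=\E\,\phi_i(V_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F_S=\prod_{i\in S}F_i$. The density of $Y_S$ at $y$ is $\E\int F_S'(t+y)F_{J\setminus S}'(t)\,dt$. It is bounded, and by dominated convergence it is continuous in $y$ and $\nu$. Expanding both derivatives at $y=0$ gives $w(S)$.

Increasing $\nu_S$ by $\eps$ amounts to adding $\sqrt\eps\,g$ to all $X_i$ with $i\in S$, for a fresh standard Gaussian $g$. This increases $W$ by $\E\,\kappa_\eps(Y_S)$, where $\kappa_\eps(y)=\E(y+\sqrt\eps g)_+-y_+$. The function $\kappa_1$ is non-negative with integral $1/2$, and $\kappa_\eps(y)=\sqrt\eps\,\kappa_1(y/\sqrt\eps)$. So the increase is $\eps\,w(S)/2+o(\eps)$. These one-sided derivatives are continuous in $\nu$, which gives continuous differentiability. The formula for $W$ is Euler's identity, since $W$ is homogeneous of degree $1/2$.

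For the last item, condition on $Z$. Then $f_j(t)\prod_{l\ne i,j}F_l(t)\,dt$ is the probability that $\max_{l\ne i}X_l$ lies in $dt$ and is attained at $j$. On this event $f_i(t)=\phi_i(V_i)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:width}}

Fix $\Delta$. All asymptotic statements refer to $k\to\infty$, with constants that depend only on $\Delta$. Suppose that a weighting satisfies the hypotheses and has width less than $\beta_k$.

\paragraph{Step 1: Discarding points.}
For $J\subseteq K$, let $L(J)$ be the total weight of the cuts that have points of $J$ on both sides. Choose an inclusion-minimal $J$ with $L(J)\ge(k+|J|)/2$. Such a set exists because $K$ satisfies the inequality. In this proof we write $n=|J|$ and $L=L(J)$.

Fix a point of $J$. Every cut counted in $L$ separates it from another point of $J$, so $L\le n\Delta$. Hence
\[
\frac{k}{2\Delta}\le n\le k .
\]
Restrict all cuts to $J$, and call the resulting weighting $\nu^0$. It has total weight $L$. The numbers $D_{ij}$ are unchanged on $J$, so $W(\nu^0)<\beta_k$. By minimality of $J$, each singleton cut has weight $L(J)-L(J\setminus\{i\})>1/2$ in $\nu^0$.

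\paragraph{Step 2: Choosing a minimizer.}
Consider the weightings of the cuts of $J$ that have total weight $L$, satisfy $a_i\ge1/2$ for all $i$, and satisfy $\nu_S\le\nu^0_S$ for all non-singleton cuts. They form a compact set that contains $\nu^0$. From now on, $\nu$ is a minimizer of $W$ on this set. Thus $W(\nu)<\beta_k$.

Let $w_*=\min_iw(i)>0$. Lemma~\ref{lem:deriv} gives $W(\nu)\ge\sum_ia_iw(i)\ge nw_*/2$, so
\begin{equation}\label{eq:wstar}
w_*=O\big(\sqrt{\ln k}/k\big).
\end{equation}
Call a cut \emph{loose} if it is a singleton cut with $a_i>1/2$, or a non-singleton cut with positive weight. We can move a little weight from a loose cut to any singleton cut and remain feasible. By minimality and Lemma~\ref{lem:deriv},
\begin{equation}\label{eq:kkt}
w(S)\le w_*\qquad\text{for every loose cut }S.
\end{equation}
We also record that
\begin{equation}\label{eq:EV}
\beta_{n-1}/\sqrt2\ \le\ \E V_i=\E\max_{j\ne i}X_j\ \le\ \sqrt{2\ln k}.
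\end{equation}
The upper bound follows from $W(\nu)<\beta_k$. The lower bound is Jensen's inequality, because $X$ is distributed as a vector of independent Gaussians of variance $1/2$ plus an independent centered vector.

\paragraph{Step 3: All $a_i$ are at most $15$.}
For $i\ne j$ we have $W(\nu)\ge\E\max\{X_i,X_j\}=\sqrt{D_{ij}/(2\pi)}$. Hence $a_i\le D_{ij}\le4\pi\ln k$. By~\eqref{eq:EV} and the Poincar\'e inequality, $\E V_i^2\le(2+4\pi)\ln k\le15\ln k$. If $a_i>15$, then Jensen's inequality gives
\[
w(i)=\E\,\phi_i(V_i)\ge\frac{\exp(-\E V_i^2/(2a_i))}{\sqrt{2\pi a_i}}\ge\frac1{\sqrt{8\pi^2k\ln k}} .
\]
The cut $\{i\}$ is loose, so this contradicts~\eqref{eq:wstar} and~\eqref{eq:kkt} for large $k$. Thus $1/2\le a_i\le15$ for all $i$. The non-singleton weights are bounded by those of $\nu^0$. Therefore all $D_{ij}$ are at most $B^2$, where $B=\sqrt{\Delta+30}$.

\paragraph{Step 4: Only singleton cuts have positive weight.}
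Suppose that a cut with at least two points on each side has positive weight. Let $S$ be a side with $\Pr[Y_S>0]\le1/2$, and fix $i\in S$. By~\eqref{eq:cheeger}, Lemma~\ref{lem:deriv} and~\eqref{eq:kkt},
\[
\Pr[Y_S>0]\le2B\,w(S)\le2B\,w(i).
\]
Choose a constant $t_0>0$ with $2Be^{-t_0^2/30}\le1/8$, and let $H$ be the distribution function of $V_i$. If $\max_{j\ne i}X_j$ is attained in $S$, then so is the overall maximum, and $Y_S>0$ almost surely. Moreover, $\phi_i(t)\le e^{-t^2/30}$ by Step~3. We apply Lemma~\ref{lem:deriv} and distinguish whether $V_i>t_0$:
\begin{equation}\label{eq:inner}
\sum_{j\in S\setminus\{i\}}w_{ij}\ \le\ e^{-t_0^2/30}\Pr[Y_S>0]+H(t_0)\ \le\ \frac{w(i)}8+H(t_0).
\end{equation}

We claim that $H(t_0)\le w(i)/8$ for large $k$. We may assume $H(t_0)>0$. By~\eqref{eq:EV} we have $\E V_i\to\infty$, while $\operatorname{Var}V_i\le B^2$. Chebyshev's inequality gives $H(t_0)\to0$. Since $\Phi(x+1/B)/\Phi(x)\to\infty$ as $x\to-\infty$, inequality~\eqref{eq:iso} shows that $H(t_0+1)/H(t_0)\to\infty$. On $[t_0,t_0+1]$ the density $\phi_i$ is at least the constant $c_0=e^{-(t_0+1)^2}/10$. Hence, for large $k$,
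\[
w(i)=\E\,\phi_i(V_i)\ge c_0\big(H(t_0+1)-H(t_0)\big)\ge8H(t_0).
\]
These estimates are uniform in $i$ and $S$. So the sum in~\eqref{eq:inner} is at most $w(i)/4$ for every $i\in S$, and
\[
w(S)=\sum_{i\in S}\Big(w(i)-\sum_{j\in S\setminus\{i\}}w_{ij}\Big)\ge\frac34|S|\,w_*\ge\frac32w_* .
\]
This contradicts~\eqref{eq:kkt}. Thus $Z=0$, and the $X_i$ are independent.

\paragraph{Step 5: All $a_i$ are equal.}
Suppose that $a_i>a_j$. Then $\{i\}$ is loose, so $w(i)\le w(j)$ by~\eqref{eq:kkt}. Let $M=\max_{l\ne i,j}X_l$ and
\[
h(t,s)=\frac{\phi(t/s)}{s}\,F_j(t)-f_j(t)\,\Phi(t/s).
\]
The term $w_{ij}$ cancels in $w(i)-w(j)$, and the remaining terms give
\[
w(i)-w(j)=\E\big[f_i(M)F_j(M)-f_j(M)F_i(M)\big]=\E\,h(M,\sqrt{a_i}).
\]
We have $h(t,\sqrt{a_j})=0$. With $u=t/s$,
\[
\frac{\partial h}{\partial s}(t,s)=\frac{(u^2-1)\phi(u)}{s^2}\,F_j(t)+\frac{u\,\phi(u)}{s}\,f_j(t).
\]
Let $1/2\le s^2\le15$. Then this derivative is at least $-C$ for all $t$. For $t\ge8$ we have $2\le u\le\sqrt2\,t$, and the derivative is at least $c\,e^{-t^2}$. Here $c,C>0$ are absolute constants. Furthermore,
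\[
\Pr[M<8]\le\Phi(12)^{n-2}=e^{-\Omega(k)},\qquad \Pr\big[M>8\sqrt{\ln k}\big]\le k\cdot k^{-64/30}\le1/k .
\]
So for large $k$, with probability at least $1/2$ we have both $M\ge8$ and $e^{-M^2}\ge k^{-64}$. Integrating over $s$ from $\sqrt{a_j}$ to $\sqrt{a_i}$ gives
\[
w(i)-w(j)\ge\big(\sqrt{a_i}-\sqrt{a_j}\big)\Big(\frac c2\,k^{-64}-Ce^{-\Omega(k)}\Big)>0
\]
for large $k$, a contradiction.

\paragraph{Step 6: Evaluating the minimizer.}
We now know that the $X_i$ are independent with variance $L/n$. Since $L\ge(k+n)/2\ge\sqrt{kn}$,
\[
W(\nu)=\beta_n\sqrt{L/n}\ge\beta_n\,(k/n)^{1/4}.
\]
The lower bound on $I$ gives $\Phi(1-\Phi)\le2\phi$, so
\[
\beta_{j+1}-\beta_j=\int_\RR\Phi^j(1-\Phi)\le2\int_\RR\Phi^{j-1}\phi=\frac2j .
\]
For large $k$ we have $\beta_n\ge12$. Then $\beta_{j+1}/\beta_j\le1+\frac1{6j}\le(1+\frac1j)^{1/4}$ for all $j\ge n$. Multiplying over $n\le j<k$ gives $\beta_k\le\beta_n(k/n)^{1/4}\le W(\nu)$. This contradicts $W(\nu)<\beta_k$ and proves the theorem. \qed

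\appendix

\section{Missing Proofs for Hardness}

\subsection{Proof of Lemma~\ref{lem:test}}\label{app:test}

A Unique Games instance is a bipartite graph $(U,V,E)$ with a permutation $\pi_e$ of $[N]$ on each edge. A labeling $\Lambda:U\cup V\to[N]$ satisfies $e=(u,v)$ if $\pi_e(\Lambda(v))=\Lambda(u)$. In the YES case, some labeling satisfies at least a $1-\delta$ fraction of the edges. In the NO case, no labeling satisfies more than a $\delta$ fraction. The Unique Games Conjecture states that for every $\delta>0$ there is a constant $N$ for which it is \NP-hard to distinguish these cases.

Equip $\{0,1\}^N$ with the product measure in which every bit has mean $\mu$. For $\gamma>0$, let $Tf(x)=\E f(y)$, where $y$ arises from $x$ by resampling each bit independently with probability $\gamma$. The influence of coordinate $t$ on $h$ is $\mathrm{Inf}_t(h)=\E[\operatorname{Var}_{x_t}h]$. It is convex in $h$, and $\sum_t\mathrm{Inf}_t(Tf)\le1/\gamma$ for $[0,1]$-valued $f$. We use the invariance principle in the following form.

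\begin{theorem}[\cite{Mos10,IM12}]\label{thm:inv}
Let $P$ be a distribution on $\{0,1\}^\ell$ whose bits have mean $\mu$, and let $\gamma,\eta>0$. There is $\tau>0$ such that the following holds for all $N$ and all $f:\{0,1\}^N\to[0,1]$ with $\max_t\mathrm{Inf}_t(Tf)\le\tau$. Write $Tf$ as a multilinear polynomial in the variables $(x_t-\mu)/\sqrt{\mu(1-\mu)}$, and let $\tilde f:\RR^N\to[0,1]$ be this polynomial truncated to $[0,1]$. If the $N$ columns $(x^1_t,\dots,x^\ell_t)$ are drawn independently from $P$, then
\[
\Big|\E\prod_{j=1}^\ell Tf(x^j)-\Gamma_P(\tilde f)\Big|\le\eta .
\]
\end{theorem}

Note that $\tilde f$ does not depend on $P$. Let $\ell^*=\max\{\ell_A,\ell_R\}$, and choose a rational $0<\gamma\le\eps/(2\ell^*)$. Take $\tau\le1$ from Theorem~\ref{thm:inv} for $\eta=\eps/2$, valid for both $P_A$ and $P_R$. Let $\delta=\min\{\gamma,\eps\gamma\tau^2/8\}$.

The signals of our instance are the pairs $(v,x)\in V\times\{0,1\}^N$. Its states are the outcomes of the following experiment, with their probabilities.
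\begin{enumerate}
\item Toss a fair coin to decide whether the state is acceptable or rejectable. Let $(P,\ell)$ be $(P_A,\ell_A)$ or $(P_R,\ell_R)$ accordingly.
\item Choose $u\in U$ with probability proportional to its degree. Choose independent uniformly random edges $e_j=(u,v_j)$ at $u$, for $j\in[\ell]$.
\item Draw $x^1,\dots,x^\ell\in\{0,1\}^N$ with independent columns from $P$. Resample each bit independently with probability $\gamma$ to obtain $y^1,\dots,y^\ell$.
\item The state has the signals $(v_j,\,y^j\circ\pi_{e_j})$ for $j\in[\ell]$, where $(y\circ\pi)_t=y_{\pi(t)}$.
\end{enumerate}
The instance has polynomial size and the required degrees.

\paragraph{(Completeness)}
Given a labeling $\Lambda$ from the YES case, accept $(v,x)$ if and only if $x_{\Lambda(v)}=1$. Each $e_j$ is a uniformly random edge. Thus, with probability at least $1-\ell^*(\delta+\gamma)\ge1-\eps$, all $e_j$ are satisfied and no bit of column $\Lambda(u)$ is resampled. In that event, the $j$-th signal is accepted if and only if $x^j_{\Lambda(u)}=1$. This column has distribution $P$, so the utility is at least $c-\eps$.

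\paragraph{(Soundness)}
Fix a scheme $\psi$ in the NO case. Let $f_v(x)=1-\psi(v,x)$ and $f_u(x)=\E_{e=(u,v)}f_v(x\circ\pi_e)$. Given $u$ and $P$, the state is rejected with probability $\E\prod_jTf_u(x^j)$. Call $u$ \emph{influential} if $\mathrm{Inf}_t(Tf_u)>\tau$ for some $t$. If $u$ is not influential, Theorem~\ref{thm:inv} shows that the utility conditioned on $u$ is at most $s+\eps/2$.

Label each influential $u$ by such a coordinate $t$. By convexity, at least a $\tau/2$ fraction of its edges $e=(u,v)$ satisfy $\mathrm{Inf}_{\pi_e^{-1}(t)}(Tf_v)\ge\tau/2$. Each $Tf_v$ has at most $2/(\gamma\tau)$ coordinates of influence at least $\tau/2$. Label $v$ by a random one of them, if there is one, and label all other vertices arbitrarily. The expected fraction of satisfied edges is at least $\Pr[u\text{ is influential}]\cdot\gamma\tau^2/4$. It is also at most $\delta$, so $u$ is influential with probability at most $\eps/2$. The utility of $\psi$ is therefore at most $s+\eps$. \qed

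\subsection{Proof of Theorem~\ref{thm:hardaccepts}}\label{app:accepts}

Fix a rational $\xi\in(0,1)$. Let $P_A$ be uniform on the $d$ unit vectors. Let $P_R$ have $\ell$ bits, where $\ell$ is chosen below. With probability $(1+\xi)/d$ these bits are independent with mean $1/(1+\xi)$, and otherwise they are all $0$. All bits of the test have mean $1/d$, and $c\ge1-\frac{1+\xi}{2d}$. Two bits of $P_R$ have correlation
\[
\kappa=\frac{1/(1+\xi)-1/d}{1-1/d}\in(0,1),
\]
which does not depend on $\ell$. We show that $s\le(1+d\xi)/2$ for large $\ell$. The theorem then follows from Lemma~\ref{lem:test} by taking $\xi$ small.

Let $f:\RR^N\to[0,1]$ and $h=1-f$. If $\E h\le\xi$, then $1-\Gamma_{P_A}(f)\le d\xi$ by a union bound, which suffices. Now let $\E h>\xi$. Write $\mathcal Uh(x)=\E\,h(\sqrt\kappa\,x+\sqrt{1-\kappa}\,g)$, so that $\Gamma_{P_R}(f)=\E(1-\mathcal Uh)^\ell$. Borell's reverse hypercontractive inequality~\cite{Bor82} states that $\|\mathcal Uh\|_q\ge\|h\|_p$ for $h\ge0$ whenever $q<p<1$ and $\kappa\le(1-p)/(1-q)$. Take $p=(1-\kappa)/2$ and $q=-p/\kappa<0$. Since $h^p\ge h$, we obtain
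\[
\E(\mathcal Uh)^q\le(\E h^p)^{q/p}\le\xi^{-1/\kappa}.
\]
There is a constant $C_q$ with $(1-y)^\ell\le e^{-\ell y}\le C_q(\ell y)^q$ for $0<y\le1$. Hence $\Gamma_{P_R}(f)\le C_q\,\ell^{\,q}\,\xi^{-1/\kappa}$. For large $\ell$ this is at most $\xi$, uniformly in $N$ and $f$. \qed

\subsection{Proof of Proposition~\ref{prop:three}}\label{app:three}

We perturb the test of Theorem~\ref{thm:hard}. Let $\delta>0$ be small and rational. Under $P_A$, the string is $111$ with probability $\frac14-\frac32\delta$, and a uniformly random string of weight one otherwise. Under $P_R$, it is $000$ with probability $\frac14+\frac32\delta$, and a uniformly random string of weight two otherwise. All bits have mean $\frac12-\delta$, and
\[
c=\tfrac58(1+1.2\,\delta).
\]
Two bits have covariance $-\delta/2-\delta^2$ under $P_A$ and $\delta/2-\delta^2$ under $P_R$. Their correlations are thus $-2\delta+O(\delta^2)$ and $2\delta+O(\delta^2)$, respectively.

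Fix $f:\RR^N\to[0,1]$. For $|\kappa|<1/4$, let $\Psi(\kappa)=\E f(G^1)f(G^2)f(G^3)$, where the standard Gaussian vectors $G^j$ have pairwise correlation $\kappa$ in each coordinate. Put $h(x)=\E f((x+g)/\sqrt2)$. Then $\Psi(\kappa)=\E\,h(H^1)h(H^2)h(H^3)$, where the standard Gaussian vectors $H^j$ have pairwise correlation $2\kappa$. We have
\[
\nabla h(x)=\E\Big[g\,f\Big(\frac{x+g}{\sqrt2}\Big)\Big],\qquad
\nabla^2h(x)=\E\Big[(gg^{\top}-\mathrm{Id})\,f\Big(\frac{x+g}{\sqrt2}\Big)\Big].
\]
By Bessel's inequality, $\|\nabla h\|\le1$ and the Frobenius norm of $\nabla^2h$ is at most $\sqrt2$. Gaussian interpolation gives
\begin{align*}
\Psi'(\kappa)&=6\,\E\big[\nabla h(H^1)\cdot\nabla h(H^2)\;h(H^3)\big],\\
\Psi''(\kappa)&=12\,\E\big[\langle\nabla^2h(H^1),\nabla^2h(H^2)\rangle\,h(H^3)+2\,\nabla h(H^2)^{\top}\nabla^2h(H^1)\nabla h(H^3)\big].
\end{align*}
So $|\Psi''|\le60$ for all $N$ and $f$, and $\Psi'(0)=3\,\E f\cdot\|\E[gf(g)]\|^2\ge0$.

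We may assume $\E f=\Phi(t)$ for some real $t$, since otherwise $\Psi'(0)=0$. Among $[0,1]$-valued functions with this mean, the indicator of a halfspace maximizes $\|\E[gf(g)]\|$, with value $\phi(t)$. Using $\Phi(t)\le\frac12e^{|t|\sqrt{2/\pi}}$, we get
\[
\Psi'(0)\le3\,\Phi(t)\phi(t)^2\le\frac3{4\pi}\,e^{|t|\sqrt{2/\pi}-t^2}\le\frac3{4\pi}\,e^{1/(2\pi)}<0.29 .
\]
By Taylor's theorem, $\Gamma_{P_R}(f)-\Gamma_{P_A}(f)\le1.16\,\delta+O(\delta^2)$, uniformly in $N$ and $f$. Hence
\[
\frac cs\ \ge\ \frac54\cdot\frac{1+1.2\,\delta}{1+1.16\,\delta+O(\delta^2)}\ >\ \frac54
\]
for sufficiently small $\delta$. Lemma~\ref{lem:test} completes the proof. \qed

\end{document}
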